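\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of the concordance invariance of twisted torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K10, 57N70, 57Q10}
\keywords{Twisted torsion, homology cobordism, link concordance}

\begin{abstract}
  Cha and Friedl proved that the torsion of a link, twisted by a
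  representation of a $p$--group and taken modulo norms, is a
  concordance invariant, even when the twisted homology is non-zero.
  We give a short proof of their theorem and of the resulting
  obstruction to sliceness.  The two ends of a concordance exterior have
  the same fundamental class, and for this reason Milnor's duality
  theorem in the acyclic case is enough.  No intersection forms of
  4-manifolds, localization or Seifert matrices are used.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem
of Cha and Friedl~\cite{CF13} on twisted torsion and link concordance.
All our links are ordered and oriented.  Two links in $S^3$ are
\emph{concordant} if their components can be joined, respecting order
and orientation, by disjoint locally flat annuli in $S^3\times[0,1]$.
A link concordant to the unlink is \emph{slice}.

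For an $m$--component link $L$ let $E_L$ be the exterior and let
$\pi(L)$ be its fundamental group.  The meridians $\mu_1,\dots,\mu_m$
identify $H_1(E_L)$ with $\Z^m$.  An epimorphism $\psi\colon\Z^m\to H$
onto a free abelian group is \emph{admissible} if it kills no meridian.
Fix a subring $R\subset\C$ which is closed under conjugation.  Let $Q$
be the field of fractions of $R[H]$, with the involution that conjugates
$R$ and inverts the elements of $H$, and put
$N(Q)=\{\pm u\ol u\mid u\in Q^\times\}$.  An admissible $\psi$ and a
unitary representation $\alpha\colon\pi(L)\to\GL(k,R)$ determine
\[
  \rank(L,\psi,\alpha)=\dim_Q H_1(E_L;Q^k)
  \qquad\text{and}\qquad
  \tau^{\alpha\otimes\psi}(L)\in Q^\times/N(Q).
\]
The second invariant is the Reidemeister torsion of $E_L$ with respect
to a self-dual basis of homology; see Section~\ref{sec:torsion}.  It is
defined up to a factor $\pm dh$, where $d$ is the determinant of a
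matrix in the image of $\alpha$ and $h\in H$.  We write $\doteq$ for
equality up to such a factor.

The main theorem, Theorem~\ref{thm:main} below, says that concordant
links have the same rank and torsion when $\alpha$ factors through a
$p$--group.  For slice links it takes the following form.

\begin{theorem}[{\cite[Theorem~1.1]{CF13}}]\label{thm:slice}
  Suppose that $L$ is a slice link with $m$ components, that $\psi$ is
  admissible, and that the unitary representation
  $\alpha\colon\pi(L)\to\GL(k,R)$ factors through a $p$--group.  Then
  $\rank(L,\psi,\alpha)=k(m-1)$ and
  \[
    \tau^{\alpha\otimes\psi}(L)\doteq
    \prod_{i=1}^m\det\big(\id-\psi(\mu_i)\alpha(\mu_i)\big)^{-1}
    \quad\text{in } Q^\times/N(Q).
  \]
\end{theorem}

Here is the idea.  Let $W$ be a concordance exterior with ends $M$ and
$M'$.  The twisted homology of $M$ need not vanish, but that of $(W,M)$
does.  So $M$, $W$ and $M'$ have the same twisted homology.  The two
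ends induce the same Poincar\'e duality on it, because their fundamental
classes agree in $W$.  One basis is therefore self-dual at both ends.
Computing the torsion of $W$ in this basis from either end gives
\[
  \tau(M')\doteq\tau(M)\cdot u\ol u,\qquad u=\tau(W,M).
\]

\begin{remark}
  The proof in \cite{CF13} has three substantial steps which we avoid.
  \begin{enumerate}
  \item It extends torsion duality to the non-acyclic case, identifies
    the torsion of $\partial W$ with the discriminant of the
    intersection form of $W$, and then cuts $\partial W$ in two
    \cite[Theorem~2.4 and Section~3.2]{CF13}.  We use the naturality of
    the cap product instead (Proposition~\ref{prop:ends}).
  \item It obtains the acyclicity of $(W,M)$ from an invertibility
    theorem of Strebel \cite{Str74} and Levine \cite{Le94} and a chain
    contraction argument of Vogel.  We reduce modulo $p$ and compare
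    ranks (Lemma~\ref{lem:acyclic}).
  \item It evaluates the unlink by means of a Seifert matrix formula for
    all boundary links \cite[Theorem~6.1]{CF13}.  We make one change of
    coordinates (Proposition~\ref{prop:unlink}).
  \end{enumerate}
  The discriminant theorem and the boundary link formula have other
  uses, and we do not reprove them.  Apart from textbook facts and the
  existence of tubular neighborhoods, we quote only the two classical
  results stated as Theorems~\ref{thm:milnor} and~\ref{thm:stallings}.
  Both are also needed in \cite{CF13}.
\end{remark}

\begin{remark}
  For trivial $\alpha$, Theorem~\ref{thm:slice} goes back to Fox and
  Milnor \cite{FM66} for knots, and to Kawauchi \cite{Ka78} and Nakagawa
  \cite{Na78} in several variables.  Self-dual bases, and a proof of
  that case by torsion, are due to Turaev \cite[Section~5]{Tu86}.
  Comparing the ends of a cobordism through its relative torsion is an
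  idea of Milnor \cite{Mi62,Mi66}.  For acyclic complexes it is
  standard; see for instance \cite{KL99}, \cite{CFK11} and
  \cite[Chapter~15]{FNOP25}.  Friedl, Nagel, Orson and Powell
  \cite[Section~5]{FNOP19} use self-dual torsion as a concordance
  invariant of knots in 3-manifolds, and we claim no priority over
  their work for Proposition~\ref{prop:ends}.  Filtering a module over a
  $p$--group by trivial modules is a familiar device from Smith theory.
  What we offer is a complete proof of the Cha--Friedl theorem from
  these ingredients alone.
\end{remark}

Section~\ref{sec:torsion} defines the invariant and compares the two
ends of a cobordism.  Section~\ref{sec:cobordism} applies this to
homology cobordisms, and Section~\ref{sec:links} proves the main
theorem.  The unlink is treated in Section~\ref{sec:unlink}.

\subsection*{Conventions}
Manifolds are compact, oriented and topological.  Those of dimension $3$
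or $4$ are connected, and the boundary of a 3-manifold is a possibly
empty union of tori.  A $p$--group is finite.  We write $P_k(R,\pi)$ for
the set of unitary representations $\pi\to\GL(k,R)$ whose image has
prime power order.  Unitary refers to the standard hermitian form; other
invariant forms are covered by the remark in Section~\ref{sec:unlink}.

\section{Torsion of 3-manifolds and cobordisms}\label{sec:torsion}

\subsection{Twisted torsion}

Let $(X,Y)$ be a finite CW-pair with $X$ connected and $\pi=\pi_1(X)$.
Given a homomorphism $\psi\colon\pi\to H$ and a unitary representation
$\alpha\colon\pi\to\GL(k,R)$, we let $g\in\pi$ act on $V=Q^k$ by
\[
  \rho(g)=\psi(g)\alpha(g).
\]
This action preserves the standard hermitian form
$\langle\,,\rangle$ on $V$.  The form thus gives a natural perfect
pairing between $H^r(X;V)$ and $H_r(X;V)$, so a basis $\B_r$ of
$H_r(X;V)$ has a dual basis $\B_r^*$ of $H^r(X;V)$.

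Lifts of the cells and the standard basis $e_1,\dots,e_k$ of $V$ give a
basis $c_r$ of $C_r(X,Y;V)$.  Choose chains $b_r$ in degree $r$ which
$\partial$ maps bijectively to a basis of its image.  For a basis
$\B=\{\B_r\}$ of $H_*(X,Y;V)$, represented by cycles, the torsion is
\begin{equation}\label{eq:def}
  \tau(X,Y,\B)=\prod_r\,
  [\,\partial b_{r+1},\B_r,b_r\,/\,c_r\,]^{(-1)^{r+1}}\in Q^\times,
\end{equation}
where $[\,b/c\,]$ is the determinant of the matrix expressing $b$ in
terms of $c$.  Up to $\doteq$ it is independent of the choices other
than $\B$, and it is a simple homotopy invariant \cite{Mi66,Tu01}.  We
omit $Y$ or $\B$ when they are empty.

\subsection{Self-dual bases}

If $\psi(g)\ne1$, then $\id-\rho(g)$ is invertible, since its
determinant is a polynomial in $\psi(g)$ with constant term~$1$.

Let $M$ be a 3-manifold and suppose that $\psi$ is non-trivial on each
boundary torus.  An element $g$ of the fundamental group of a torus is
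central, so $\id-\rho(g)$ induces zero on the twisted homology of that
torus.  Taking $\psi(g)\neq 1$ shows that $H_*(\partial M;V)=0$.  Hence
$H^r(M,\partial M;V)=H^r(M;V)$, and Poincar\'e duality becomes an
isomorphism
\[
  \cap\,[M]\colon H^r(M;V)\longrightarrow H_{3-r}(M;V).
\]
A basis $\B$ of $H_*(M;V)$ is \emph{self-dual} if
\[
  \B_r^*\cap[M]=\B_{3-r}\qquad\text{for } r=0,1.
\]
Up to signs, this says that $\B_r$ and $\B_{3-r}$ are dual under the
intersection pairing of~$M$.  If $\B_r$ changes by a matrix of
determinant $c$, then $\B_{3-r}$ changes by one of determinant
$\ol c^{\,-1}$, and \eqref{eq:def} changes by $(c\ol c)^{\pm1}$.  We may
therefore define $\tau^{\alpha\otimes\psi}(M)\in Q^\times/N(Q)$ to be
the class of $\tau(M,\B)$ for any self-dual $\B$.  For a link we put
$\tau^{\alpha\otimes\psi}(L)=\tau^{\alpha\otimes\psi}(E_L)$.  These are
the invariants of \cite[Section~2]{CF13}.

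\subsection{The two ends of a cobordism}

A \emph{cobordism} between 3-manifolds $M$ and $M'$ is a 4-manifold $W$
with $\partial W=M\cup-M'$ and $M\cap M'=\partial M=\partial M'$.  We
write $T=M\cap M'$, and $i$, $i'$ for the inclusions of $M$, $M'$
in~$W$.  The triad $(W;M,M')$ has a preferred simple homotopy type of
finite CW-triad, which agrees on $M$ and $M'$ with that of a
triangulation \cite[Essay~III]{KS77}.  Torsions of $W$ are taken with
respect to it.  Let $\alpha$ and $\psi$ be defined on $\pi_1(W)$.

\begin{theorem}[Milnor]\label{thm:milnor}
  Suppose that $H_*(W,M;V)=0$.
  \begin{enumerate}
  \item $\tau(W,i_*\B)\doteq\tau(M,\B)\cdot\tau(W,M)$ for every basis
    $\B$ of $H_*(M;V)$.
  \item $H_*(W,M';V)=0$ and $\tau(W,M')\doteq\ol{\tau(W,M)}^{\,-1}$.
  \end{enumerate}
\end{theorem}

Part (1) is the multiplicativity of torsion \cite[Theorem~3.2]{Mi66}.
Part (2) is the duality theorem for acyclic pairs; see \cite{Mi62}, and
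\cite{KL99} for twisted coefficients.  It holds for topological $W$
because Poincar\'e duality is a simple chain equivalence; see
\cite[Essay~III, Section~5]{KS77} and \cite[Theorem~14.9]{FNOP25}.

\begin{proposition}\label{prop:ends}
  Suppose that $H_*(W,M;V)=0$ and that $\psi$ is non-trivial on each
  component of $T$.  Then $H_*(M;V)\cong H_*(M';V)$, and
  $\tau^{\alpha\otimes\psi}(M')\doteq\tau^{\alpha\otimes\psi}(M)$ in
  $Q^\times/N(Q)$.
\end{proposition}

\begin{proof}
  Both $i_*$ and $i'_*$ are isomorphisms on homology with coefficients
  in~$V$, by Theorem~\ref{thm:milnor}(2).  Take a self-dual basis $\B$
  for $M$, and define bases $\DD$ for $W$ and $\B'$ for $M'$ by
  \[
    i_*\B=\DD=i'_*\B'.
  \]
  The dual basis $\DD_r^*$ of $H^r(W;V)=H^r(W,T;V)$ restricts to
  $\B_r^*$ on $M$ and to $(\B'_r)^*$ on $M'$.  Since $M\cup-M'$ bounds
  $W$, the classes $[M]$ and $[M']$ have the same image
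  $z\in H_3(W,T;\Z)$.  For $r=0,1$, naturality of the cap product gives
  \[
    i'_*\big((\B'_r)^*\cap[M']\big)=\DD_r^*\cap z
    =i_*\big(\B_r^*\cap[M]\big)=i_*\B_{3-r}=i'_*\B'_{3-r}.
  \]
  Thus $\B'$ is self-dual as well.  Put $u=\tau(W,M)$.  Applying
  Theorem~\ref{thm:milnor} at each end, we get
  \[
    \tau(M,\B)\cdot u\doteq\tau(W,\DD)\doteq\tau(M',\B')\cdot\ol u^{\,-1}.
  \]
  Hence $\tau(M',\B')\doteq\tau(M,\B)\cdot u\ol u$.
\end{proof}

\section{Invariance under homology cobordism}\label{sec:cobordism}

A cobordism $W$ is a \emph{homology cobordism} if $H_*(W,M;\Z)$ and
$H_*(W,M';\Z)$ vanish.  In this section we prove the following.

\begin{theorem}\label{thm:cobordism}
  Let $W$ be a homology cobordism between $M$ and $M'$.  Let
  $\alpha\in P_k(R,\pi_1(W))$, and let $\psi\colon\pi_1(W)\to H$ be
  non-trivial on each component of $\partial M$.  Then
  $H_*(M;V)\cong H_*(M';V)$, and
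  $\tau^{\alpha\otimes\psi}(M')\doteq\tau^{\alpha\otimes\psi}(M)$ in
  $Q^\times/N(Q)$.
\end{theorem}

\subsection{Extending representations}

We denote the lower central series of a group $\pi$ by
$\pi_1=\pi$, $\pi_q=[\pi,\pi_{q-1}]$.

\begin{theorem}[Stallings \cite{St65}]\label{thm:stallings}
  If $H_*(W,M;\Z)=0$, then the inclusion induces an isomorphism
  $\pi_1(M)/\pi_1(M)_q\to\pi_1(W)/\pi_1(W)_q$ for every $q$.
\end{theorem}

So a homomorphism from $\pi_1(M)$ to a nilpotent group extends uniquely
over $\pi_1(W)$, with the same image.  Since $p$--groups are nilpotent,
restriction gives bijections
\[
  P_k(R,\pi_1(M))\longleftarrow P_k(R,\pi_1(W))
  \longrightarrow P_k(R,\pi_1(M')),
\]
and likewise for $\Hom(-,H)$.  Read through these bijections,
Theorem~\ref{thm:cobordism} is \cite[Theorem~3.1]{CF13}.

\subsection{Acyclicity by reduction modulo $p$}

\begin{lemma}\label{lem:acyclic}
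  Let $(X,Y)$ be a finite CW-pair with $X$ connected and
  $H_*(X,Y;\Z)=0$.  If the image $\Gamma$ of $\alpha$ is a $p$--group,
  then $H_*(X,Y;V)=0$ for every $\psi$.
\end{lemma}

\begin{proof}
  Let $\pi=\pi_1(X)$ act on the group ring $\Fp[\Gamma]$ through
  $\alpha$.  A $p$--group acting linearly on a non-zero finite
  $\Fp$--vector space fixes a non-zero vector.  So $\Fp[\Gamma]$ has a
  filtration whose quotients are the trivial module $\Fp$.  As
  $H_*(X,Y;\Fp)=0$, the long exact coefficient sequences give
  $H_*(X,Y;\Fp[\Gamma])=0$.

  Now let $g\in\pi$ act on $Q[\Gamma]$ by the group element $\alpha(g)$
  times the scalar $\psi(g)$.  The boundary matrices of
  $C_*(X,Y;Q[\Gamma])$ have entries in $\Z[H]\subset Q$.  The
  homomorphism $\Z[H]\to\Fp$ sending $H$ to $1$ turns them into those of
  $C_*(X,Y;\Fp[\Gamma])$.  A minor with non-zero image is non-zero, so
  their ranks over $Q$ are at least their ranks over $\Fp$.  Hence
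  $H_*(X,Y;Q[\Gamma])=0$.

  By Maschke's theorem the $Q[\Gamma]$--module $Q^k$ is a direct summand
  of $Q[\Gamma]^k$.  Since $\psi$ acts by scalars, $V$ is a direct
  summand of $Q[\Gamma]^k$ as a $\pi$--module.  The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cobordism}]
  Lemma~\ref{lem:acyclic} gives $H_*(W,M;V)=0$, so
  Proposition~\ref{prop:ends} applies.
\end{proof}

\section{Invariance under link concordance}\label{sec:links}

\subsection{Concordance exteriors}

The annuli of a concordance from $L$ to $L'$ have a tubular neighborhood
$\nu$ \cite[Section~9.3]{FQ90}.  Let $W$ be their exterior.  The pairs
$(S^3\times[0,1],S^3\times0)$, $(\nu,\nu\cap(S^3\times0))$ and
$(W\cap\nu,\partial E_L)$ have zero integral homology.  By the
Mayer--Vietoris sequence so does $(W,E_L)$, and by symmetry so does
$(W,E_{L'})$.  We absorb $W\cap\nu\cong\partial E_L\times[0,1]$ into
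$E_{L'}$ as a collar, and $W$ becomes a homology cobordism between $E_L$
and $E_{L'}$.

The $i$th meridians of $L$ and $L'$ are conjugate in $\pi_1(W)$.  In
particular the identifications of $H_1(E_L)$ and $H_1(E_{L'})$ with
$\Z^m$ agree in $H_1(W)$, and we regard $\psi\colon\Z^m\to H$ as defined
on $\pi_1(W)$.

\subsection{The main theorem}

Let $F$ be free on $x_1,\dots,x_m$.  An \emph{$F/F_q$--structure} on $L$
is a homomorphism $\pi(L)\to F/F_q$ that sends each $\mu_i$ to a
conjugate of $x_i$.  An automorphism of $F/F_q$ is \emph{special} if it
preserves the conjugacy class of each $x_i$.

\begin{theorem}[{\cite[Theorem~4.2]{CF13}}]\label{thm:main}
  Let $L$ and $L'$ be concordant $m$--component links, with
  $F/F_q$--structures $\varphi$ and $\varphi'$.  There is a special
  automorphism $\Theta$ of $F/F_q$ with the following property.  For
  every admissible $\psi\colon\Z^m\to H$ and every
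  $\alpha\in P_k(R,F/F_q)$,
  \[
    \rank(L,\psi,\alpha\circ\varphi)
    =\rank(L',\psi,\alpha\circ\Theta\circ\varphi')
  \]
  and
  \[
    \tau^{(\alpha\circ\varphi)\otimes\psi}(L)=\pm dh\cdot
    \tau^{(\alpha\circ\Theta\circ\varphi')\otimes\psi}(L')
    \quad\text{in }Q^\times/N(Q)
  \]
  for some $d\in\det(\alpha(F/F_q))$ and $h\in H$.
\end{theorem}

\begin{proof}
  Let $W$ be the exterior of a concordance, and put
  $G=\pi_1(W)/\pi_1(W)_q$.  By Theorem~\ref{thm:stallings}, $\varphi$
  and $\varphi'$ induce homomorphisms $f,f'\colon G\to F/F_q$.  Both
  send $\mu_i$ to a conjugate of $x_i$.

  Define $\gamma\colon F/F_q\to G$ by $x_i\mapsto\mu_i$.  A homomorphism
  to a nilpotent group is onto as soon as it is onto on
  abelianizations, so $\gamma$ and $f\circ\gamma$ are onto.  Finitely
  generated nilpotent groups are Hopfian, so $f\circ\gamma$ is
  bijective.  Therefore $\gamma$ and $f$ are isomorphisms, and for the
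  same reason so is~$f'$.

  Now $\Theta=f\circ(f')^{-1}$ is special.  The representation
  $\pi_1(W)\to\GL(k,R)$ given by $\alpha\circ f$ restricts to
  $\alpha\circ\varphi$ on $\pi(L)$ and to
  $\alpha\circ\Theta\circ\varphi'$ on $\pi(L')$.  We conclude by
  Theorem~\ref{thm:cobordism}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
  Let $W$ be the exterior of a concordance from $L$ to the unlink~$U$.
  By Theorem~\ref{thm:stallings}, $\alpha$ extends over $\pi_1(W)$ with
  the same image.  By Theorem~\ref{thm:cobordism}, $L$ and $U$ have the
  same rank and torsion.  Their meridians are conjugate in $\pi_1(W)$,
  so they give the same determinants $\det(\id-\rho(\mu_i))$.  It
  remains to apply Proposition~\ref{prop:unlink} below.
\end{proof}

\section{Computation for the unlink}\label{sec:unlink}

\begin{proposition}\label{prop:unlink}
  Let $U$ be the $m$--component unlink, let $\psi$ be admissible, and
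  let $\alpha\colon\pi(U)\to\GL(k,R)$ be unitary.  Put
  $P_i=\id-\rho(\mu_i)$.  Then $\rank(U,\psi,\alpha)=k(m-1)$ and
  $\tau^{\alpha\otimes\psi}(U)\doteq\prod_{i=1}^m\det(P_i)^{-1}$ in
  $Q^\times/N(Q)$.
\end{proposition}

\begin{proof}
  The exterior $E_U$ is a connected sum of $m$ solid tori, so it can be
  built as follows.  To a ball $B$ attach $m$ 1-handles, which represent
  the meridians.  Choose disjoint disks $D_1,\dots,D_{m-1}$ in
  $\partial B$ such that $D_i$ contains both feet of the $i$th 1-handle
  and misses all other feet.  Attach a 2-handle along each
  $\partial D_i$.  Its core, together with $D_i$ pushed into $B$, is one
  of the connected sum spheres, which we call~$S_i$.

  The associated CW-complex is the wedge of the circles $\mu_i$ and the
  spheres~$S_i$.  With suitable lifts of the cells its chain complex is
  \[
    V^{m-1}\xrightarrow{\ 0\ }V^m\xrightarrow{\ \partial\ }V,
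    \qquad \partial(v_1,\dots,v_m)=\sum_{i=1}^m P_iv_i .
  \]
  The $P_i$ are invertible, so we can use $w_i=P_iv_i$ as coordinates on
  $V^m$.  We find that $H_0=0$, $H_1=\{\sum w_i=0\}$ and $H_2=V^{m-1}$.
  This gives the rank.

  Only the loop $\mu_i$ meets $S_i$.  It crosses $S_i$ twice inside $B$,
  in opposite directions.  If we trivialize the local system over $B$,
  then $\mu_i\otimes v_i$ has coefficient $v_i$ at one crossing and
  $\rho(\mu_i)v_i$ at the other.  So, for a suitable orientation of
  $S_i$, a 1-cycle has intersection number
  \[
    \langle v_i-\rho(\mu_i)v_i,\,e_j\rangle=\langle w_i,e_j\rangle
  \]
  with $S_i\otimes e_j$.  Let $\B_2$ be the cellular basis
  $\{S_i\otimes e_j\}$, where $i<m$ and $j\le k$.  The dual basis $\B_1$
  then consists of the cycles with $w_i=e_j$, $w_m=-e_j$ and all other
  coordinates zero.

  In \eqref{eq:def} let $b_1$ consist of the $k$ chains with $w_m=e_j$
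  and all other coordinates zero.  Then $\partial b_1$ is the standard
  basis of $V$, so the factors in degrees $0$ and $2$ are $\pm1$.  The
  basis $\B_1\cup b_1$ has determinant $\pm1$ in the coordinates $w_i$.
  In the cellular coordinates $v_i=P_i^{-1}w_i$ it therefore has
  determinant $\pm\prod_{i=1}^m\det(P_i)^{-1}$, and this is the factor
  in degree~$1$.
\end{proof}

\begin{remark}
  A representation with finite image always preserves a non-singular
  hermitian form, obtained by summing the standard form over the image.
  It need not preserve the standard form itself.  Suppose that self-dual
  bases are defined using an invariant form with Gram matrix $A$
  over~$R$.  Theorems~\ref{thm:cobordism} and~\ref{thm:main} and their
  proofs are then unchanged.  In the proof above each of the $m-1$
  blocks of $\B_1$ changes by a matrix of determinant $\det(A)^{-1}$.
  So the torsion in Proposition~\ref{prop:unlink} and
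  Theorem~\ref{thm:slice} acquires the factor $\det(A)^{1-m}$, which is
  $1$ for the standard form and lies in $N(Q)$ when $R=\C$.
\end{remark}

\end{document}
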